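\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}

\title[Projective connections near compact curves]{A Kobayashi--Ochiai theorem for neighborhoods of curves}
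\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53B10, 32S65, 53A20, 14J60}
\keywords{Projective connections, neighborhoods of curves, holomorphic
foliations, Killing fields, normal surfaces}

\begin{abstract}
On a compact complex surface every holomorphic projective connection is
flat. We determine what remains of this rigidity when the surface is only a
neighborhood of a compact curve $C$ of genus $g$ with $C\cdot C>0$. If
$C\cdot C>2g-2$, the connection is flat. If $C\cdot C=2g-2$, it is flat or
locally homogeneous at all but finitely many points of $C$. If
$C\cdot C<2g-2$, it is flat, or else it has no infinitesimal symmetry and
is algebraic.

All these cases occur. In the last one there is no constraint of finite
order: every jet of a projective connection is realized on the smooth locus
of a normal projective surface. We also prove flatness near curves of
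negative canonical degree in higher dimension, under a semipositivity
hypothesis. It follows that a normal projective surface or threefold of
negative canonical degree with a projective connection on its smooth locus
is a finite quotient of projective space, whatever its singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected complex surface with a holomorphic projective
connection. When $M$ is compact the situation is very rigid. Kobayashi and
Ochiai \cite{KO} listed the possible surfaces, and the connection is always
flat, that is, locally isomorphic to the geometry of lines in $\PP^2$ (see
Dumitrescu \cite{Du1}).

Camacho and Rosas \cite{CR} have recently proved an index theorem and a
Pl\"ucker formula for a compact curve $C\subset M$. Their results need only
a neighborhood of $C$, and they do not assume flatness. This raises the
question of which geometries can live on such a neighborhood. In this paper
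we answer it for curves of positive self-intersection. The answer is
governed by the sign of the canonical degree
\[
K_M\cdot C\;=\;2g-2-C\cdot C ,
\]
where $g$ is the genus of $C$.

The case $g=0$ is known: in any dimension, a projective connection defined
near a rational curve is flat (Biswas and McKay \cite{BM}). On a projective
manifold, Mori's theorem turns a curve of negative canonical degree into a
rational curve, and this is how such curves enter the classification of
Jahnke and Radloff \cite{JR}. A small neighborhood of a curve of positive
genus offers no substitute for Mori's theorem, nor for the
K\"ahler--Einstein metrics used in the compact theory. We use foliations
instead.

\subsection{The setting}
Manifolds are connected, and connections are holomorphic unless stated
otherwise. A \emph{curve} is a compact connected smooth holomorphic curve.
Projective connections are torsion-free, as in \cite{CR}. On a surface, the
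geodesics are given in local coordinates by an equation
\begin{equation}\label{eq:ode}
y''=a_0+a_1\,y'+a_2\,(y')^2+a_3\,(y')^3 .
\end{equation}
A \emph{Killing field} is a germ of holomorphic vector field whose flow
preserves the projective connection. We call the connection
\emph{algebraic} if there are meromorphic functions $x,y$ on $M$, with
$dx\wedge dy\not\equiv0$, such that the coefficients $a_i$ of
\eqref{eq:ode} are algebraic functions of $x$ and $y$.

\subsection{The main theorem}

\begin{thmA}
Let $M$ be a complex surface with a projective connection, and let
$C\subset M$ be a curve of genus $g$ with $C\cdot C>0$.
\begin{enumerate}
\item[(i)] If $C\cdot C>2g-2$, the connection is flat.
\item[(ii)] If $C\cdot C=2g-2$ and the connection is not flat, its Killing
algebra is $\mathfrak{aff}(\CC)$ or $\mathfrak{sl}_2(\CC)$, and it spans
$T_pM$ at all but finitely many points $p\in C$.
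\item[(iii)] If $C\cdot C<2g-2$ and the connection is not flat, it has no
nonzero Killing field, and it is algebraic.
\end{enumerate}
\end{thmA}

The proof rests on one inequality, valid for every singular holomorphic
foliation $\FF$ on $M$:
\begin{equation}\label{eq:intro}
3\,N\FF\cdot C+2\,K_M\cdot C\;\geq\;0 .
\end{equation}
The left hand side is the degree of the line bundle in which the inflections
of the leaves are measured. If the leaves are not all geodesics, this bundle
has a nonzero section. If they are, we show that it has a holomorphic
connection. We apply \eqref{eq:intro} to the foliation defined by the
curvature, and to foliations built from Killing fields.

\subsection{Non-flat examples}
The threshold in (i) is sharp, and the non-flat alternatives in (ii) and
(iii) both occur. For $m\geq2$ let $X_m\subset\PP^5$ be the surface
\begin{equation}\label{eq:Xm}
u_{12}^m+u_{23}^m=u_{13}^m,\qquad
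u_{12}^m+u_{24}^m=u_{14}^m,\qquad
u_{13}^m+u_{34}^m=u_{14}^m .
\end{equation}
It is the normal Kummer cover of $\PP^2$ branched along the complete
quadrilateral, studied by Hirzebruch \cite{Hi}.

\begin{thmB}
\leavevmode
\begin{enumerate}
\item[(i)] Every compact Riemann surface of genus $g\geq2$ embeds with
self-intersection $2g-2$ in a surface with a non-flat projective connection.
\item[(ii)] For $m\geq5$ the smooth locus of $X_m$ carries a non-flat
projective connection.
\item[(iii)] Let $k\geq0$ and $m\geq k+6$. Every $k$-jet of a projective
connection on $(\CC^2,0)$ is, in suitable coordinates, the $k$-jet at some
point of a projective connection on the smooth locus of $X_m$.
\end{enumerate}
\end{thmB}

A general hyperplane section of $X_m$ avoids the singular points and
satisfies $0<C\cdot C<2g-2$. So in case (iii) of Theorem~A the connection is
algebraic, yet no differential equation is imposed on it. In particular the
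flatness theorem for compact surfaces fails completely once finitely many
normal singular points are allowed.

\subsection{Higher dimension}
Recall that a vector bundle on a curve is \emph{nef} if all its quotient
bundles have nonnegative degree.

\begin{thmC}
Let $M$ be a complex manifold of dimension $n\geq2$ with a projective
connection, and let $C\subset M$ be a curve of genus $g$ with
$K_M\cdot C<0$. Assume one of the following:
\begin{enumerate}
\item[(a)] $n\leq3$ and the normal bundle $N_C$ is nef;
\item[(b)] $TM|_C$ is nef;
\item[(c)] $-K_M\cdot C\geq n(n+1)(g-1)$.
\end{enumerate}
Then the projective connection is flat, and so is every holomorphic
connection on a vector bundle over $M$.
\end{thmC}

We do not know whether (a) suffices without the restriction $n\leq3$. The
next statement shows that there is no analogue of Theorem~B(ii) in negative
canonical degree. It makes no assumption on the singularities beyond
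normality.

\begin{thmD}
Let $X$ be a normal projective variety of dimension $n\in\{2,3\}$, with
$K_X\cdot H^{n-1}<0$ for some ample divisor $H$. If $X_\reg$ carries a
projective connection, then $X\cong\PP^n/G$ for a finite group $G$ acting
freely in codimension one, and the connection is induced by the standard
one.
\end{thmD}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} recalls the classical facts we use and sets up
degrees of sheaves along $C$. Section~\ref{sec:inflection} proves
\eqref{eq:intro}. Theorem~A is proved in Section~\ref{sec:main} and
Theorem~B in Section~\ref{sec:examples}. Sections~\ref{sec:higher} and
\ref{sec:singular} prove Theorems~C and~D.

\section{Preliminaries}\label{sec:prelim}

We write $T$, $\Omega$ and $K$ for the tangent, cotangent and canonical
bundles of $M$, and $n=\dim M\geq2$.

\subsection{Projective connections}\label{subsec:proj}
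A projective connection is given by local torsion-free connections on $T$,
its \emph{representatives}, any two of which are related by
\begin{equation}\label{eq:equiv}
\nabla'_XY=\nabla_XY+\xi(X)\,Y+\xi(Y)\,X
\end{equation}
for a holomorphic $1$-form $\xi$. This change adds $(n+1)\xi$ to the induced
connection on $K^{-1}$. Hence every connection on $K$, holomorphic or
meromorphic, is induced by a unique global representative, which has poles
only where that connection does.

Let $\OO(1)$ be a local $(n+1)$-th root of $K^{-1}$. The jet bundle
\begin{equation}\label{eq:tractor}
0\longrightarrow\Omega(1)\longrightarrow J:=J^1\OO(1)
\longrightarrow\OO(1)\longrightarrow0
\end{equation}
carries a canonical connection, which is flat if and only if the projective
connection is flat \cite{BEG}. The root is unique up to $(n+1)$-th roots of
unity. So $\End J$ and $(\Lambda^rJ)^{\otimes(n+1)}$ are globally defined
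vector bundles with connection.

Killing fields can be continued along every path \cite{Am}. They form a
local system $\mathfrak k$ of Lie algebras on $M$.

\subsection{The case of surfaces}\label{subsec:surfaces}
Let $n=2$. In \eqref{eq:ode} one has $a_3=\Gamma^x_{yy}$. The projective
connections on $M$ form an affine space over
$H^0(M,S^3\Omega\otimes K^{-1})$: adding the section
$\sum_i b_i\,dx^{3-i}dy^i\otimes\partial_x\wedge\partial_y$ replaces $a_i$ by
$a_i+b_i$. We need two classical theorems, for which we refer to \cite{FL}.

\emph{Liouville's theorem.} There is a canonical section
\[
L=(L_1\,dx+L_2\,dy)\otimes(dx\wedge dy)\in H^0(M,\Omega\otimes K)
\]
which vanishes identically if and only if the connection is flat. Here
$L_1+3\,\partial_y^2a_0$ is a polynomial without constant term in the
$1$-jet of $a_0$ and the $2$-jets of $a_1,a_2,a_3$, and it vanishes when
$a_1=a_2=a_3=0$.

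\emph{Lie's theorem.} The Killing algebra of a non-flat projective
connection is $0$, $\CC$, $\mathfrak{aff}(\CC)$ or $\mathfrak{sl}_2(\CC)$. In
the last case it spans the tangent plane at a general point.

\subsection{Degrees along a curve}
Fix a curve $C\subset M$. For a coherent sheaf $\EE$ on $M$ put
$\deg\EE:=\deg(\det\EE|_C)$, and $\mu(\EE):=\deg\EE/\rk\EE$ if the rank is
positive. For a line bundle we also write $\EE\cdot C$. The degree is
additive in exact sequences and ignores analytic subsets of codimension two.
Sections of line bundles and connections on them extend across such subsets
by Hartogs' theorem, and we use this without comment. A vector bundle with a
connection has degree zero.

For a vector bundle on $C$, let $\mu_{\min}$ be the least slope of a
quotient bundle. It is additive under tensor products, by \cite{Ha}.

\begin{lemma}\label{lem:degree}
Assume that $N_C$ is nef. If $E\to\Lambda$ is a nonzero morphism from a
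vector bundle to a line bundle on $M$, then
$\deg\Lambda\geq\mu_{\min}(E|_C)$. In particular effective divisors have
nonnegative degree, and saturating a subsheaf does not decrease its degree.
\end{lemma}

\begin{proof}
The morphism vanishes along $C$ to some finite order $j\geq0$. Its leading
term is a nonzero morphism $E|_C\otimes S^jN_C\to\Lambda|_C$, and
$\mu_{\min}(S^jN_C)\geq0$.
\end{proof}

If $n=2$ and $C\cdot C>0$, an effective divisor of degree zero neither
contains nor meets $C$.

\section{The inflection bundle of a foliation}\label{sec:inflection}

Let $A\subset T$ be a saturated subsheaf of rank $p$, with $0<p<n$. Let
$N=(T/A)^{**}$, of rank $q=n-p$. We work outside the set of codimension at
least two where $A$ is not a subbundle. By \eqref{eq:equiv}, the tensor
\[
\sigma_A\colon A\otimes A\to N,\qquad \sigma_A(X,X')=\nabla_{X}X'\bmod A,
\]
does not depend on the representative.

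Suppose that $\sigma_A=0$. Then each $X\in A$ defines an endomorphism $c_X$
of $N$ by $c_X(Y)=\nabla_YX\bmod A$, and $c_X$ is $\OO$-linear in $X$. Under
\eqref{eq:equiv} it changes by $\xi(X)\,\mathrm{id}$. Its trace-free part is
therefore a canonical tensor
\[
\tau_A\colon A\to\End N .
\]

\begin{proposition}\label{prop:index}
If $\sigma_A=0$ and $\tau_A=0$, the line bundle
\[
I_A:=(\det N)^{p}\otimes(\det A)^{-(q+1)}
\]
has a canonical holomorphic connection. Consequently, along every curve
$C\subset M$,
\begin{equation}\label{eq:index}
(n+1)\deg N\;=\;-(q+1)\,K\cdot C .
\end{equation}
\end{proposition}

\begin{proof}
Since $c_X$ is scalar, a suitable choice of $\xi|_A$ gives a local
representative with $c=0$. This representative preserves $A$, so it induces
connections on $A$ and on $N$.

Two such representatives differ by a form $\xi$ vanishing on $A$. In the
direction $Y$, the connection on $A$ changes by $\xi(Y)\,\mathrm{id}$, whose
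trace is $p\,\xi(Y)$. The connection on $N$ changes by
$Z\mapsto\xi(Y)Z+\xi(Z)Y$, whose trace is $(q+1)\,\xi(Y)$. These changes
cancel on $I_A$, so the local connections on $I_A$ glue. Finally
\eqref{eq:index} follows from $\deg I_A=0$ and $\deg A+\deg N=-K\cdot C$.
\end{proof}

Let now $\FF$ be a singular foliation on a surface, with tangent and normal
bundles $T\FF$ and $N\FF$. Its \emph{inflection bundle} is
\[
I_\FF=N\FF\otimes T\FF^{-2}=N\FF^{3}\otimes K^2 ,
\]
and $\sigma_\FF:=\sigma_{T\FF}$ is a section of it. Let $D_\FF$ be the divisor
of $\sigma_\FF$ if $\sigma_\FF\not\equiv0$, and put $D_\FF=0$ otherwise.

\begin{corollary}\label{cor:plucker}
The bundle $I_\FF$ has a canonical meromorphic connection, holomorphic
outside $D_\FF$, and
\[
3\,N\FF\cdot C+2\,K\cdot C\;=\;D_\FF\cdot C .
\]
In particular \eqref{eq:intro} holds whenever $C\cdot C\geq0$.
\end{corollary}

\begin{proof}
If $\sigma_\FF\not\equiv0$, take the connection for which $\sigma_\FF$ is
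parallel. Otherwise apply Proposition~\ref{prop:index}; the tensor $\tau$
vanishes because $q=1$.
\end{proof}

On $\PP^2$, $D_\FF$ is the usual inflection divisor of a foliation
\cite{Pe}. The two cases of the corollary are the analogues for foliations
of two facts about curves in \cite{CR}: the count of inflection points, and
the identity $C\cdot C=1-g$ for a compact geodesic.

\section{The main theorem}\label{sec:main}

Throughout this section $M$ is a surface with a \emph{non-flat} projective
connection, and $C\cdot C>0$.

\subsection{The Liouville foliation}
Let $Z$ be the divisorial part of the zero set of $L$. The morphism
$L\colon K^{-1}\to\Omega$ defines a foliation $\FF$ with $N\FF=K(-Z)$. Thus
$I_\FF=K^5(-3Z)$, and Corollary~\ref{cor:plucker} gives
\begin{equation}\label{eq:five}
5\,K\cdot C\;=\;3\,Z\cdot C+D_\FF\cdot C .
\end{equation}

\begin{proof}[Proof of Theorem A(i)]
The right hand side of \eqref{eq:five} is nonnegative. So a non-flat
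connection has $K\cdot C\geq0$, that is, $C\cdot C\leq2g-2$.
\end{proof}

The bundle $\OO(Z)$ has a meromorphic connection for which its canonical
section is parallel. Together with Corollary~\ref{cor:plucker}, this gives a
meromorphic connection on $K^5=I_\FF(3Z)$, hence on $K$. Let $\nabla^0$ be
the corresponding representative. It is holomorphic outside $Z\cup D_\FF$.
The construction involves no choice, so the Killing fields are exactly the
infinitesimal automorphisms of $\nabla^0$.

Let $\Fr\to M$ be the frame bundle. The components of the curvature of
$\nabla^0$ and of its first $k$ covariant derivatives define a
$\GL_2$-equivariant meromorphic map
\[
\Phi_k\colon\Fr\dashrightarrow W_k
\]
to a representation of $\GL_2$. We use Cartan's theorem on the symmetries of
a coframe \cite[Ch.~14]{Ol}, applied to the canonical coframe of $\nabla^0$
on $\Fr$. It takes the following form.
\begin{enumerate}
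\item[($*$)] Suppose that $\nabla^0$ is holomorphic at the base point of a
frame $e$, and that $\Phi_k$ and $\Phi_{k+1}$ have the same constant rank near
$e$. Then every vector of $\ker d_e\Phi_k$ is the value at $e$ of the natural
lift of a Killing field.
\end{enumerate}

\subsection{Canonical degree zero}
The next argument follows a pattern familiar on compact manifolds (see
\cite{Du2}): if relative invariants cannot vanish, the curvature cannot
leave an orbit.

\begin{proof}[Proof of Theorem A(ii)]
Here $K\cdot C=0$. By \eqref{eq:five} the divisors $Z$ and $D_\FF$ miss $C$,
so after shrinking $M$ we may assume that $\nabla^0$ is holomorphic. Both
$N\FF$ and $T\FF$ have degree zero. Hence a nonzero section of
$T\FF^a\otimes N\FF^b$ has no zero on $C$, for all integers $a,b$.

Over $M\setminus\Sing\FF$, let $P\subset\Fr$ consist of the frames whose first
vector is tangent to $\FF$. It is a principal bundle under a Borel subgroup
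$B\subset\GL_2$. Let $Y_k$ be the Zariski closure of $\Phi_k(P)$, an
irreducible $B$-stable variety. Fix $p\in C\setminus\Sing\FF$ and a frame
$e\in P$ over $p$.

We claim that $B\cdot\Phi_k(e)$ is dense in $Y_k$. Otherwise the ideal of its
closure in $\CC[Y_k]$ is nonzero. By the Lie--Kolchin theorem it contains a
nonzero $B$-eigenvector $\varphi$. Then $\varphi\circ\Phi_k$ is a nonzero
section of some $T\FF^a\otimes N\FF^b$ vanishing at $p$, which is impossible.

A dense orbit is open. Therefore, over a neighborhood of $p$, the map
$\Phi_k$ takes its values in the single orbit $O_k=\GL_2\cdot\Phi_k(e)$. By
equivariance it has constant rank $\dim O_k$ there. The sequence $\dim O_k$
is nondecreasing and bounded, so ($*$) applies for some $k$. The vertical
space at $e$ already maps onto the tangent space of $O_k$, so
$\ker d_e\Phi_k$ projects onto $T_pM$. Thus the Killing fields span $T_pM$,
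and Lie's theorem identifies their algebra.
\end{proof}

\subsection{Positive canonical degree}

\begin{proposition}\label{prop:killing}
If $\mathfrak k\neq0$, then $K\cdot C\leq0$.
\end{proposition}

\begin{proof}
It suffices to find a rank one subsheaf of $T$ of degree zero. Indeed, its
saturation defines a foliation $\GG$ with $T\GG\cdot C\geq0$. Then
$N\GG\cdot C\leq-K\cdot C$, and Corollary~\ref{cor:plucker} gives
\[
0\;\leq\;3\,N\GG\cdot C+2\,K\cdot C\;\leq\;-K\cdot C .
\]

If the Killing algebra is $\CC$ or $\mathfrak{aff}(\CC)$, then $\mathfrak k$
or $[\mathfrak k,\mathfrak k]$ is a local system of rank one. Evaluation
embeds the associated flat line bundle in $T$ as a subsheaf, as required.

Suppose that the Killing algebra is $\mathfrak{sl}_2(\CC)$. The flat bundle
$E=\mathfrak k\otimes\OO$ has degree zero and carries the Killing form. The
evaluation $E\to T$ is generically surjective, so its kernel $\mathfrak h$ is a
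saturated line subsheaf.

If the Killing form is not identically zero on $\mathfrak h$, it gives a
nonzero morphism $\mathfrak h^2\to\OO$. Then $\deg\mathfrak h\leq0$, and
directly $-K\cdot C\geq\deg(E/\mathfrak h)\geq0$.

Otherwise $\mathfrak h\subset\mathfrak h^\perp$. The sheaf $\mathfrak h^\perp$
is the kernel of a morphism $E\to\mathfrak h^*$ which is surjective in
codimension one, so $\deg\mathfrak h^\perp=\deg\mathfrak h$. Hence
$\mathfrak h^\perp/\mathfrak h\subset T$ has rank one and degree zero.
\end{proof}

To pass from the absence of symmetries to meromorphic functions we use an
argument of Gromov and Dumitrescu \cite{Du2}.

\begin{proof}[Proof of Theorem A(iii)]
Here $K\cdot C>0$, so $\mathfrak k=0$ by Proposition~\ref{prop:killing}.
Choose $k$ such that $\Phi_k$ and $\Phi_{k+1}$ have the same generic rank. By
($*$), $\Phi_k$ is an immersion at a general frame.

Let $Y$ be the Zariski closure of its image. By Rosenlicht's theorem there
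are $\GL_2$-invariant rational functions $f_1,\dots,f_r$ on $Y$ such that, at
a general point, $\bigcap\ker df_i$ is the tangent space of the orbit. The
functions $f_i\circ\Phi_k$ descend to meromorphic functions on $M$. At a
general frame, a vector killed by all their differentials has the same image
under $d\Phi_k$ as a vertical vector, so it is vertical. Hence two of these
functions, $x$ and $y$, satisfy $dx\wedge dy\not\equiv0$.

In the coordinates $(x,y)$ each $a_i$ is a meromorphic function on $M$. Write
$(1:x:y:a_i)=(s_0:s_1:s_2:s_3)$ with sections $s_j$ of a line bundle
$\Lambda$. Filtering sections by their order of vanishing along $C$, and
using $C\cdot C>0$, we get
\[
\dim H^0(M,\Lambda^d)\;\leq\;\sum_{j\geq0}h^0\bigl(C,\Lambda^d\otimes
N_C^{-j}\bigr)\;=\;O(d^2).
\]
There are $\binom{d+3}{3}$ monomials of degree $d$ in the $s_j$, so they are
linearly dependent for large $d$. Since $x$ and $y$ are algebraically
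independent, $a_i$ is algebraic over $\CC(x,y)$.
\end{proof}

\section{Non-flat examples}\label{sec:examples}

\subsection{Equivariant curves}
The following construction is standard; compare the leaf spaces used in
\cite{FLP}.

\begin{lemma}\label{lem:thicken}
Let $X$ be a surface with a projective connection, let $C$ be a compact
Riemann surface, and let $\rho$ be an action of $\pi_1(C)$ on $X$ preserving
the connection. Let $f\colon\widetilde C\to X$ be a $\rho$-equivariant
holomorphic immersion. Then $C$ embeds in a complex surface $M$ having an
atlas of charts in $X$ which extend the branches of $f$, with transition maps
in the image of $\rho$.
\end{lemma}

\begin{proof}
The threefold $(\widetilde C\times X)/\pi_1(C)$ is foliated by the images of
the curves $\widetilde C\times\{x\}$. The graph of $f$ descends to a copy of
$C$, nowhere tangent to this foliation. By the tubular neighborhood theorem
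it lies in a smooth real $4$-manifold $M$ transverse to the foliation. The
local projections to $X$ restrict to the required charts on $M$.
\end{proof}

\begin{proof}[Proof of Theorem B(i)]
On $X=\CC\times\CC^*$ consider the equation $y''=y^2$. It is not flat, since
$L_1=-6$. The maps $(x,y)\mapsto(ax+b,a^{-2}y)$ preserve it, and they preserve
the nowhere vanishing section $y^{-1}(dx\wedge dy)^2$ of $K_X^2$.

Choose holomorphic $1$-forms $\alpha,\beta$ on $C$ without common zeros, and
let $u$ be a primitive of $\alpha$ on $\widetilde C$. Then
\[
f=\Bigl(\int e^u\beta,\;e^{-2u}\Bigr)
\]
is an immersion, equivariant for an action by maps of the above form.
Lemma~\ref{lem:thicken} gives a non-flat surface $M\supset C$ with $K_M^2$
trivial. By adjunction $C\cdot C=2g-2$.
\end{proof}

\begin{remark}
In Theorem~A(i) the holonomy of the flat structure need not be trivial. Let
$V$ be any flat $\mathrm{SL}_3$-bundle on $C$ and let $\Lambda$ be a line
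bundle of large degree. The sections of $V\otimes\Lambda$ generate its
$1$-jets, so a general one defines an equivariant immersion
$\widetilde C\to\PP^2$. Lemma~\ref{lem:thicken} gives a flat neighborhood
with the holonomy of $\PP(V)$ and with $K\cdot C=-3\deg\Lambda$.
\end{remark}

\subsection{A projective connection on the Kummer covers}
Let $V=\CC^4/\CC(1,1,1,1)$, with the linear forms $z_{ij}=z_i-z_j$ for
$i<j$. The equations $z_{ij}=u_{ij}^m$ define a finite map
$\pi\colon X_m\to\PP(V)$. The six lines $z_{ij}=0$ have three double points
and four triple points. Away from the triple points, the $z_{ij}$ which
vanish at a point are part of a coordinate system. It follows that $X_m$ is
singular exactly over the triple points. Being a complete intersection with
isolated singularities, $X_m$ is normal and irreducible, and
$K_{X_m}=\OO(3m-6)$.

We start from a Dunkl connection of the braid arrangement \cite{CHL}.

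\begin{lemma}\label{lem:dunkl}
The smooth locus of $X_m$ carries a projective connection.
\end{lemma}

\begin{proof}
Put $v_{ij}=(e_i-e_j)/2\in V$ and $\kappa=1-1/m$. On $V$ define
\[
\nabla_XY=\partial_XY-\kappa\sum_{i<j}
\frac{dz_{ij}(X)\,dz_{ij}(Y)}{z_{ij}}\;v_{ij} .
\]
This meromorphic connection is torsion-free and invariant under homotheties
and permutations. Since $\sum_{i<j}dz_{ij}\otimes v_{ij}=2\,\mathrm{id}$, the
Euler field $R$ satisfies $\nabla R=c\,\mathrm{id}$ with $c=1-2\kappa$.

We check that its pull-back to the cone over $X_m$ has no pole along
$u_{12}=0$; the other five divisors are treated in the same way. Take linear
coordinates $(x^1,x^2,y)$ on $V$ with $y=z_{12}$ and $x^a(v_{12})=0$. Near a
general point of $y=0$ the only polar term is $-\kappa/y$, in
$\Gamma^y_{yy}$. The symmetry $y\mapsto-y$ shows that $\Gamma^y_{ab}$ is
divisible by $y$ for $a,b\in\{1,2\}$. Substituting $y=\eta^m$ gives
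\[
\Gamma^\eta_{ab}=\frac{\Gamma^y_{ab}}{m\eta^{m-1}},\qquad
\Gamma^\eta_{a\eta}=\Gamma^y_{ay},\qquad
\Gamma^\eta_{\eta\eta}=m\eta^{m-1}\Gamma^y_{yy}+\frac{m-1}{\eta}.
\]
These are holomorphic, the last one because $m\kappa=m-1$. The symbols with
upper index $a$ are clearly holomorphic. So the pull-back is holomorphic in
codimension one, hence on the whole $\CC^*$-bundle over $(X_m)_\reg$.

Trivialize this $\CC^*$-bundle locally. Lifting vector fields horizontally,
applying $\nabla$ and projecting gives a local torsion-free connection on
the base. Another trivialization replaces the lift $X$ by $X+\xi(X)R$ for a
$1$-form $\xi$. Since $\nabla_RX=\nabla_XR=cX$, the connection on the base
changes by \eqref{eq:equiv}, with the form $c\,\xi$.
\end{proof}

\subsection{Prescribing jets}

\begin{proof}[Proof of Theorem B(ii) and (iii)]
Put $Q_1=z_{12}z_{34}$ and $Q_2=z_{13}z_{24}$, so that
$Q_2-Q_1=z_{14}z_{23}$. On $\PP(V)$ consider the twisted forms
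\[
\omega_1=Q_1\,dQ_2-Q_2\,dQ_1,\qquad
\omega_2=z_{12}\,dz_{13}-z_{13}\,dz_{12},
\]
of degrees $4$ and $2$. All six lines are invariant by $\omega_1$, and the
lines $z_{12}z_{13}z_{23}=0$ are invariant by $\omega_2$. If $y=0$ is
invariant by a $1$-form, its pull-back under $y=\eta^m$ is divisible by
$\eta^{m-1}$. On $(X_m)_\reg$ we therefore have holomorphic sections
\begin{align*}
\alpha&=\frac{\pi^*\omega_1}{\prod_{i<j}u_{ij}^{m-1}}
\in H^0\bigl(\Omega(6-2m)\bigr),\\
\beta&=\frac{\pi^*\omega_2}{(u_{12}u_{13}u_{23})^{m-1}}
\in H^0\bigl(\Omega(3-m)\bigr).
\end{align*}
For $i=1,2,3$ let $s_i$ be a homogeneous polynomial on $\CC^6$ of degree
\[
d_i=i\,(m-3)-3 ,
\]
with $s_i=0$ if $d_i<0$. Then $s_i\,\alpha^i\beta^{3-i}$ is a section of
$S^3\Omega(6-3m)=S^3\Omega\otimes K^{-1}$. We may add these three sections to
the connection of Lemma~\ref{lem:dunkl}.

At a general point $p$, the functions $Q_1/Q_2$ and $z_{12}/z_{13}$ give,
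after subtracting constants, local coordinates $(x,y)$ centered at $p$. In
these coordinates $\alpha$ and $\beta$ are unit multiples of $dx$ and $dy$. So
the term $s_i\,\alpha^i\beta^{3-i}$ adds a unit multiple of $s_i$ to $a_{3-i}$
and leaves the other coefficients unchanged. Polynomials of degree
$d_i\geq k$ realize all $k$-jets at $p$.

If $m\geq5$ then $d_3\geq2$. We can thus change $\partial_y^2a_0(p)$ freely
while fixing the $1$-jet of $a_0$ and the other coefficients. In particular
we can make $L_1(p)\neq0$. This proves (ii).

If $m\geq k+6$ then $d_1,d_2,d_3\geq k$, so the $k$-jets of $a_0,a_1,a_2$ can
be prescribed. It remains to write an arbitrary germ $\nabla'$ on
$(\CC^2,0)$ in coordinates where its last coefficient is the given function
$a_3$. By the Cauchy--Kovalevskaya theorem there is a germ
$\phi\colon(\CC^2,0)\to(\CC^2,0)$ with
\[
\nabla'_{\phi_y}\phi_y=a_3\,\phi_x,\qquad
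\phi(x,0)=(x,0),\qquad\phi_y(x,0)=(0,1).
\]
It is a local biholomorphism, and $\phi^*\nabla'$ has $\Gamma^x_{yy}=a_3$. This
proves (iii).
\end{proof}

\section{Flatness in higher dimension}\label{sec:higher}

On a projective manifold, positivity of the tangent bundle is known to
constrain holomorphic connections; see for instance Biswas \cite{Bi}. We
first establish a version of this principle near a curve. Until the proof of
Theorem~C, we assume that $N_C$ is nef.

\subsection{Two lemmas on slopes}

\begin{lemma}\label{lem:holonomy}
Let $E$ be a vector bundle with a connection $D$, and let $G\to E$ be a
nonzero morphism of vector bundles. Then there are integers $k\geq0$ and
$r\geq1$, a line bundle $\Lambda$ with $\deg\Lambda\leq0$, and a nonzero
morphism
\[
(T^{\otimes k}\otimes G)^{\otimes r}\longrightarrow\Lambda .
\]
\end{lemma}

\begin{proof}
Let $\EE_{-1}=0$, let $\EE_0$ be the saturation of the image of $G$, and let
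$\EE_{k+1}$ be the saturation of $\EE_k+D_T\EE_k$. The connection induces
generically surjective $\OO$-linear maps
$T\otimes(\EE_k/\EE_{k-1})\to\EE_{k+1}/\EE_k$. So $T^{\otimes k}\otimes G$ maps
generically onto the torsion-free sheaf $\EE_k/\EE_{k-1}$.

The sequence stabilizes at a $D$-invariant subsheaf. Its determinant
inherits a connection, so it has degree zero. Hence some nonzero quotient
$\EE_k/\EE_{k-1}$ has nonpositive degree. Take for $r$ its rank and for
$\Lambda$ its determinant.
\end{proof}

The second lemma is the argument of Bogomolov and of Ramanan and Ramanathan
\cite{RR}. We include it to show that compactness is not needed.

\begin{lemma}\label{lem:tensor}
Let $\EE$ be a reflexive sheaf, let $k\geq1$, and let
$s\colon\Lambda\to(\EE^{\otimes k})^{**}$ be a nonzero morphism from a line
bundle. Then $\deg\Lambda\leq k\,\mu(\EE')$ for some nonzero subsheaf
$\EE'\subset\EE$.
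\end{lemma}

\begin{proof}
Let $r=\rk\EE$ and $W=(\CC^r)^{\otimes k}$. The instability stratification
(\cite[\S\S12--13]{Ki}, \cite{RR}) divides $W\setminus\{0\}$ into finitely many
$\GL_r$-invariant locally closed algebraic subsets. Each stratum $S$ comes
with:
\begin{itemize}
\item a flag $0=V_0\subsetneq\dots\subsetneq V_l=\CC^r$, with stabilizer $P$,
and a $P$-stable subspace $Y\subset W$;
\item an equivariant morphism $S\to\GL_r/P$, whose fiber over this flag lies
in $Y$;
\item for each $y$ in that fiber, a homogeneous polynomial $\varphi$ on $Y$
of some degree $d>0$, with $\varphi(y)\neq0$ and
\[
\varphi(hy')=\prod_i\det\bigl(h|V_i/V_{i-1}\bigr)^{\chi_i}\,\varphi(y')
\qquad(h\in P,\ y'\in Y),
\]
where $\chi_1>\dots>\chi_l\geq0$.
\end{itemize}

Outside a proper analytic subset, $s$ takes its values in one stratum. It
thus defines a meromorphic flag, that is, saturated subsheaves
$\EE_1\subset\dots\subset\EE_l=\EE$. Outside codimension two they are
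subbundles, and by continuity $s$ lies in the subbundle associated with $Y$.
For a suitable $\varphi$ we obtain a nonzero morphism
\[
\varphi(s)\colon\Lambda^d\longrightarrow
\bigotimes_i\det(\EE_i/\EE_{i-1})^{\chi_i}.
\]
Put $\chi_{l+1}=0$. By Lemma~\ref{lem:degree},
\[
d\deg\Lambda\;\leq\;\sum_i(\chi_i-\chi_{i+1})\deg\EE_i .
\]
Taking $h$ scalar shows that $\sum_i(\chi_i-\chi_{i+1})\rk\EE_i=kd$. Hence one
of the $\EE_i$ has the required slope.
\end{proof}

We say that $\Omega$ is \emph{negative along $C$} if all its nonzero coherent
subsheaves have negative degree.

\begin{corollary}\label{cor:flat}
If $\Omega$ is negative along $C$, every holomorphic connection on a vector
bundle over $M$ is flat.
\end{corollary}

\begin{proof}
The curvature of a connection on $E$ is a morphism $T\otimes T\to\End E$. If
it is nonzero, Lemma~\ref{lem:holonomy} gives, after dualizing, a line
subsheaf of nonnegative degree in a positive tensor power of $\Omega$. This
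contradicts Lemma~\ref{lem:tensor}.
\end{proof}

\subsection{Negativity of the cotangent bundle}

\begin{proposition}\label{prop:negative}
Suppose that $M$ has a projective connection and that $K\cdot C<0$. Under
hypothesis (a) or (b) of Theorem~C, $\Omega$ is negative along $C$.
\end{proposition}

\begin{proof}
In both cases $N_C$ is nef. Suppose that $\GG\subset\Omega$ is a nonzero
subsheaf with $\deg\GG\geq0$.

\emph{Case (b).} Let $q=\rk\GG$. By \eqref{eq:tractor}, the line bundle
$G=(\det\GG)^{n+1}\otimes K^{-q}$ maps nontrivially to
$(\Lambda^qJ)^{\otimes(n+1)}$, which has a connection. Since $\deg G>0$ and
$T|_C$ is nef, all the bundles $(T^{\otimes k}\otimes G)^{\otimes r}|_C$ have
$\mu_{\min}>0$. Lemmas~\ref{lem:holonomy} and \ref{lem:degree} now contradict
each other.

\emph{Case (a).} By Lemma~\ref{lem:degree} the degrees of the subsheaves of
$\Omega$ are bounded above. Choose $\GG$ of maximal degree, then of maximal
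rank, and saturated. It is nonzero, and $\GG\neq\Omega$ because
$K\cdot C<0$. Let $A\subset T$ be its annihilator, so that $N=\GG^*$ in the
notation of Section~\ref{sec:inflection}. By maximality:
\begin{itemize}
\item every nonzero subsheaf of $A^*=(\Omega/\GG)^{**}$ has negative degree;
\item every subsheaf $N'\subset N$ has nonpositive degree, since its
annihilator in $\GG$ has degree at least $\deg\GG+\deg N'$.
\end{itemize}
We claim that $\sigma_A=0$ and $\tau_A=0$. As $n\leq3$, there are two cases.

If $q=1$, then $\sigma_A$ is a morphism from the line bundle $\GG$ to
$(A^*\otimes A^*)^{**}$. It vanishes by Lemma~\ref{lem:tensor}, and
$\tau_A=0$ automatically.

If $p=1$ and $q=2$, then $\deg A=-K\cdot C-\deg N>0$, so
$\sigma_A\colon A^2\to N$ vanishes. Since
$\End N=(N\otimes N)^{**}\otimes(\det N)^{-1}$, we may regard $\tau_A$ as a
morphism
\[
K^{-1}=A\otimes\det N\longrightarrow(N\otimes N)^{**}.
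\]
It vanishes by Lemma~\ref{lem:tensor}, because $\deg K^{-1}>0$.

Now \eqref{eq:index} gives $\deg N>0$, whereas $\deg N=-\deg\GG\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Under (a) or (b), Proposition~\ref{prop:negative} and
Corollary~\ref{cor:flat} show that every connection on $M$ is flat. This
applies to $J^{\otimes(n+1)}$, so the connection on $J$ is flat, and so is the
projective connection.

It remains to show that (c) implies (b). The globally defined bundle
$V=J^*(1)$ is an extension
\begin{equation}\label{eq:V}
0\longrightarrow\OO\longrightarrow V\longrightarrow T\longrightarrow0 .
\end{equation}
It carries local connections which differ by scalar $1$-forms. Let $V_i$ be
the terms of the Harder--Narasimhan filtration of $V|_C$, with successive
slopes $\mu_1>\mu_2>\cdots$. For $0\neq V_i\neq V|_C$, the local connections
induce a global morphism $V_i\to(V|_C/V_i)\otimes K_C$. It is nonzero, for
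otherwise the bundle $\operatorname{Hom}(V_i,V|_C/V_i)$, of negative degree,
would have a connection. Therefore $\mu_i-\mu_{i+1}\leq2g-2$.

If $g\leq1$, it follows that $V|_C$ is semistable, and its slope is positive.
If $g\geq2$, then, $V$ having rank $n+1$,
\[
\mu_{\min}(V|_C)\;\geq\;\frac{-K\cdot C}{n+1}-n\,(g-1)\;\geq\;0 .
\]
In both cases $V|_C$ is nef, and so is its quotient $T|_C$.
\end{proof}

\section{Singular varieties of negative canonical degree}\label{sec:singular}

We use the algebraicity theorem of Bogomolov and McQuillan \cite{BMc}, in
the form given in \cite{KST}. Let a foliation on a normal projective variety
be regular along a complete curve contained in the smooth locus. If its
tangent bundle is ample on that curve, then the leaves through the points of
the curve are algebraic.

\begin{proof}[Proof of Theorem D]
Let $M=X_\reg$, and let $C\subset M$ be a general complete intersection of
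$n-1$ divisors in a large multiple of $H$. Then $N_C$ is ample and
$K\cdot C<0$. By Theorem~C the connection is flat. By
Proposition~\ref{prop:negative}, all the Harder--Narasimhan slopes of $T_X$
with respect to $H$ are positive. The Harder--Narasimhan factors remain
semistable on $C$ by Flenner's restriction theorem \cite{Fl}, so $T|_C$ is
ample.

Let $G\subset\mathrm{PGL}_{n+1}$ be the holonomy group, that is, the monodromy
group of the flat $\PP^n$-bundle $\PP(V)\to M$, with $V$ as in \eqref{eq:V}.
The bundle $V$ is algebraic. So is the flat connection on $\PP(V)$: indeed,
holomorphic sections of an algebraic vector bundle on $X_\reg$ extend to its
reflexive hull on $X$, and hence are algebraic.

The horizontal foliation of $\PP(V)$ is regular, and its tangent bundle is
the pull-back of $T$. Every point of $\PP(V)|_C$ lies on a complete curve
which is finite over $C$, and on such a curve this bundle is ample. So the
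leaves through these points are algebraic, and each of them is a finite
cover of $M$. Thus all orbits of $G$ in $\PP^n$ are finite. Applying this to
$n+2$ points in general position shows that $G$ is finite.

Let $U\to M$ be the Galois cover with group $G$, and let $X'$ be the
normalization of $X$ in it. Then $X'\setminus U$ has codimension at least
two, and $X=X'/G$. The developing map $U\to\PP^n$ is a local biholomorphism.
The vector fields of $\PP^n$ pull back to $U$ and extend to the normal variety
$X'$. Since $X'$ is compact, they integrate to an action of
$\mathrm{SL}_{n+1}$.

The orbit of a point of $U$ is open. The Lie algebra of its stabilizer is
that of the stabilizer of a point of $\PP^n$. A parabolic subgroup is its own
normalizer, so this orbit is isomorphic to $\PP^n$. Being compact and open, it
is all of $X'$. The developing map intertwines the two infinitesimal actions
and so coincides with this isomorphism. Hence the connection is the standard
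one.
\end{proof}

\end{document}
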